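\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Numerical index 1 and the distance to Euclidean space]
{Numerical index 1, lattices and the distance to Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}


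\keywords{numerical index; Banach--Mazur distance; Voronoi cell;
L\"owner ellipsoid; 2-level polytope}

\subjclass[2020]{Primary 46B07. Secondary 46B04, 47A12, 52B20.}

\begin{abstract}
We show that every $m$-dimensional real normed space $X$ with numerical
index~1 is at Banach--Mazur distance at least $2\sqrt{m/(\pi e)}$ from
$\ell_2^m$. This is the optimal order. It improves Oikhberg's bound
$c\,m^{1/4}$ and solves a problem of Kadets, Mart\'{\i}n and Pay\'a.
The distance equals $\sqrt m$ when $X$ has a 1-unconditional basis, but
not in general. Moreover, $X$ and $X^*$ contain isometric copies of
$\ell_1^k$ and $\ell_1^l$, respectively, with $kl\geq cm$, and this
order is optimal as well.
\end{abstract}

\maketitle

\section{Introduction}

A real normed space $X$ has numerical index~1 if the norm of each
operator $T$ on $X$ can be computed from the numbers $x^*(Tx)$ with
$\|x\|=\|x^*\|=x^*(x)=1$. (Section~\ref{sec2} has the details.) The
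standard finite-dimensional examples are $\ell_1^m$ and
$\ell_\infty^m$. Both are at Banach--Mazur distance $\sqrt m$ from
$\ell_2^m$, which by John's theorem is as far as a space can be. There
are many other examples, for instance the spaces that Reisner
\cite{Rei} associated with perfect graphs, or the spaces of Lipschitz
functions on bipartite graphs. The unit balls that occur are exactly
the centrally symmetric 2-level polytopes of combinatorial optimisation
(see \cite{KW}). Oikhberg \cite{Oik} proved that all $m$-dimensional
real spaces with numerical index~1 satisfy
$d(X,\ell_2^m)\geq c\,m^{1/4}$. In the section of their survey
\cite{KMP} on the asymptotic behaviour of this class, Kadets,
Mart\'{\i}n and Pay\'a asked whether $m^{1/4}$ can be replaced by
$\sqrt m$. We know of no earlier improvement of Oikhberg's exponent.
The main result of this paper (Corollary~\ref{cor-main}) is that the
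answer is positive:
\[
\frac{2}{\sqrt{\pi e}}\,\sqrt m\;\leq\; d(X,\ell_2^m)\;\leq\;\sqrt m .
\]
The constant on the left is larger than $0.68$, and no constant larger
than $2\sqrt2/3=0.942\ldots$ can take its place.

Our proof bears some resemblance to the argument by which Kadets, Mart\'{\i}n,
Mer\'{\i} and Werner \cite[Section~3]{KMMW} showed that $c_0$ and
$\ell_1$ are the only separable symmetric sequence spaces with
numerical index~1. They consider the functionals that have modulus one
at all extreme points of the bidual ball. These have coordinates of
modulus $0$ or $1$ (a lemma of Lee, Mart\'{\i}n and Mer\'{\i}
\cite{LMM}), and the size of their supports decides between $c_0$ and
$\ell_1$. We exploit a form of integrality that holds when there is
no basis at all. The lattice generated by the extreme points is analogous to
$\Z^m$, the squared Euclidean length to the size of the support,
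and the Voronoi cell to the cube. The alternative between $c_0$
and $\ell_1$ survives too, in a sharp quantitative form: either $X$
contains $\ell_1^k$ or it has $\ell_\infty^k$ as a quotient,
isometrically and with $k\geq c\sqrt m$ (Corollary~\ref{cor-dich}).

The paper is organised as follows. Section~\ref{sec2} collects the
definitions and the classical results that we quote.
Section~\ref{sec3} treats the distance to Euclidean space, first for
1-unconditional bases and then in general. Section~\ref{sec4} is
devoted to isometric copies of $\ell_1^k$.

Finally, some notation. All spaces are real. An $m$-dimensional space
$X$ is written as $\R^m$ with a norm $\|\cdot\|$, and $X^*$ is
identified with $\R^m$ through the inner product
$\langle\cdot,\cdot\rangle$. Thus the unit ball $B_{X^*}$ is the polar
$B_X^\circ$ of the unit ball $B_X$. We write $|\cdot|$ for the
Euclidean norm, $D_m$ for the Euclidean unit ball and $\kappa_m$ for
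its volume. Ellipsoids are centred at the origin, and
$\ext C$ is the set of extreme points of a convex set $C$.

\section{Basic definitions}\label{sec2}

The \emph{numerical radius} of an operator $T$ on $X$ is
\[
v(T)=\sup\{|\langle f,Tx\rangle| : x\in B_X,\ f\in B_{X^*},\
\langle f,x\rangle=1\},
\]
and the \emph{numerical index} of $X$ is
$n(X)=\inf\{v(T):\|T\|=1\}$. By a theorem of McGregor
\cite[Theorem~3.1]{McG}, a finite-dimensional space $X$ has $n(X)=1$
if and only if
\begin{equation}\label{eq-McG}
|\langle f,a\rangle|=1\qquad\text{for all } a\in\ext B_X
\text{ and } f\in\ext B_{X^*}.
\end{equation}
This condition is symmetric in $X$ and $X^*$. It also implies that the
two balls are polytopes, because a vector is determined by its values
on $m$ linearly independent functionals.

The \emph{Banach--Mazur distance} $d(X,Y)$ is the infimum of
$\|T\|\,\|T^{-1}\|$ over all isomorphisms $T\colon X\to Y$. In
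particular, $d(X,\ell_2^m)$ is the least $d$ such that
$E\subset B_X\subset dE$ for some ellipsoid $E$. For a symmetric convex
body $C\subset\R^m$, the \emph{L\"owner ellipsoid} $L(C)$ is the
ellipsoid of minimal volume containing $C$, and the \emph{John
ellipsoid} $J(C)=L(C^\circ)^\circ$ is the ellipsoid of maximal volume
contained in $C$. We put
\begin{equation}\label{eq-rho}
\varrho(X)=\left(\frac{\vol L(B_X)}{\vol J(B_X)}\right)^{1/m}
=\left(\frac{\vol L(B_X)\,\vol L(B_{X^*})}{\kappa_m^2}\right)^{1/m}.
\end{equation}
If $E\subset B_X\subset dE$, then $\vol E\leq\vol J(B_X)$ and
$\vol L(B_X)\leq d^m\vol E$. Hence
\begin{equation}\label{eq-rho-d}
\varrho(X)\leq d(X,\ell_2^m).
\end{equation}

A \emph{lattice} is a discrete subgroup $\Lambda$ that spans $\R^m$. It
has a $\Z$-basis $z_1,\dots,z_m$, and
$\det\Lambda=|\det(z_1,\dots,z_m)|$ does not depend on the basis. The
\emph{Voronoi cell} of $\Lambda$ is
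\begin{equation}\label{eq-vor}
\begin{aligned}
V(\Lambda)&=\{x: |x|\leq|x-z|\text{ for all } z\in\Lambda\}\\
&=\{x: \langle x,z\rangle\leq \tfrac12|z|^2\text{ for all }
z\in\Lambda\}.
\end{aligned}
\end{equation}

A set $\mathcal F\subset\{-1,1\}^N$ \emph{shatters}
$I\subset\{1,\dots,N\}$ if every choice of signs on $I$ is the
restriction of an element of $\mathcal F$.

We shall quote the following facts.

\begin{remarks}\label{rem-facts}\leavevmode
\begin{itemize}
\item[(a)] (John's theorem, see \cite[Chapter~2]{AGM}.) One always has
$d(X,\ell_2^m)\leq\sqrt m$. If $L(B_X)=D_m$, then there are
$a_1,\dots,a_N\in B_X$ with $|a_i|=1$ and weights $\lambda_i>0$ with
sum one such that
\[
\sum_{i=1}^N\lambda_i\,a_i\otimes a_i=\frac1m\,\Id .
\]
The $a_i$ are extreme points of $D_m$ and hence of $B_X$.
\item[(b)] (The Blaschke--Santal\'o inequality, see
\cite[Chapter~1]{AGM}.) Every symmetric convex body $C\subset\R^m$
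satisfies $\vol C\,\vol C^\circ\leq\kappa_m^2$. By Stirling's bound
$\Gamma(t+1)\geq\sqrt{2\pi t}\,(t/e)^t$,
\[
\kappa_m^2\leq\frac1{\pi m}\Bigl(\frac{2\pi e}{m}\Bigr)^m .
\]
\item[(c)] The translates of $V(\Lambda)$ by $\Lambda$ tile $\R^m$, so
that $\vol V(\Lambda)=\det\Lambda$ (see \cite{Gru}).
\item[(d)] (Dudley.) There is an absolute constant $C_0$ with the
following property. Suppose that $k\geq1$ and that the non-empty set
$\mathcal F\subset\{-1,1\}^N$ shatters no set with more than $k$
elements. If $\lambda_i>0$ have sum one and $\gamma_i$ are independent
standard Gaussian variables, then
\[
\E\max_{\sigma\in\mathcal F}\sum_{i=1}^N
\sqrt{\lambda_i}\,\gamma_i\sigma_i\leq C_0\sqrt k .
\]
This is the entropy integral bound combined with the covering estimate
for classes of finite Vapnik--Chervonenkis dimension
\cite[Theorems~8.1.3 and~8.3.18]{Ver}.
\end{itemize}
\end{remarks}

\section{The distance to Euclidean space}\label{sec3}

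In this section we determine the order of $d(X,\ell_2^m)$ for spaces
with numerical index~1. We begin with the case in which the ideas of
\cite{KMMW} apply. It is not needed later and may be known to
specialists, but it offers a comparison with the general proof.

\subsection{With a 1-unconditional basis the distance is maximal}

\begin{theorem}\label{thm-unc}
Let $X$ be an $m$-dimensional space with a $1$-unconditional basis. If
$n(X)=1$, then $d(X,\ell_2^m)=\sqrt m$.
\end{theorem}

\begin{proof}
We may assume that the unit vectors $e_i$ form a normalised
1-unconditional basis of $X$, and hence of $X^*$. Fix $a\in\ext B_X$
and an index $i$, and choose $f\in\ext B_{X^*}$ with
$f_i=\langle f,e_i\rangle=1$. Changing the sign of $a_i$ produces
another extreme point. So \eqref{eq-McG} gives
$|t+a_i|=|t-a_i|=1$, where $t=\sum_{j\neq i}f_ja_j$. It follows that
$a_i\in\{-1,0,1\}$. By symmetry, the coordinates of the extreme points
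of $B_{X^*}$ also lie in $\{-1,0,1\}$.

Next we use Lozanovskii's factorisation \cite{Loz}. Let $x$ maximise
$\prod_i x_i$ among the points of $B_X$ with non-negative coordinates,
and put $g_i=1/(mx_i)$. Differentiating $\sum_i\log x_i$ along the
segment from $x$ to an arbitrary $y\in B_X$ shows that
$\langle g,y\rangle\leq1$. Thus $g\in B_{X^*}$ and
$\langle g,x\rangle=1$.

Write $x$ as a convex combination of extreme points. Each point $a$
that occurs satisfies $\langle g,a\rangle=1$. Since all $g_i$ are
positive and $\sum_i g_i|a_i|\leq1$, its coordinates are $0$ or $1$.
Choose $a$ at random according to its weight and multiply its
coordinates by independent random signs. This gives a random vector
$\xi\in B_X$ with $\E\,\xi\otimes\xi=\diag(x)$. In the same way we get
a random vector $\eta\in B_{X^*}$ with $\E\,\eta\otimes\eta=\diag(g)$.

Now let $E\subset B_X\subset dE$, where
$E=\{y:\langle Ty,y\rangle\leq1\}$ and $T$ is positive definite. Then
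$\langle T\xi,\xi\rangle\leq d^2$ and
$\langle T^{-1}\eta,\eta\rangle\leq1$. Taking expectations and using
$T_{ii}(T^{-1})_{ii}\geq1$, we obtain
\[
d^2\geq\Bigl(\sum_i T_{ii}\,x_i\Bigr)
\Bigl(\sum_i (T^{-1})_{ii}\,g_i\Bigr)
\geq\Bigl(\sum_i\sqrt{x_ig_i}\Bigr)^2=m .
\]
The reverse inequality is Remark~\ref{rem-facts}(a).
\end{proof}

For the standard Euclidean norm there is a shorter argument. Let
$\alpha$ and $\omega$ be the largest sizes of the supports of extreme
points of $B_X$ and of $B_{X^*}$. These are also the largest squared
Euclidean lengths of such points. The cube $[-1,1]^m$ is contained in
$\alpha B_{X^*}$ and in $\omega B_X$, and pairing $(1,\dots,1)$ with
itself gives $m\leq\alpha\omega$. In Reisner's correspondence this is
Lov\'asz's inequality for perfect graphs \cite{Lov}. Now observe that
the cube is $2V(\Z^m)$.

\subsection{In general the distance has order
$\boldsymbol{\sqrt m}$}

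We prove the lower bound for the smaller quantity $\varrho(X)$.

\begin{theorem}\label{thm-volume}
Let $X$ be an $m$-dimensional space with $n(X)=1$. Then
\[
\varrho(X)\geq\frac{2}{\sqrt{\pi e}}\,\sqrt m .
\]
\end{theorem}

The proof rests on two lemmas. The first provides a substitute for the
integer coordinates found above.

\begin{lemma}\label{lemma-lattices}
Let $X$ be an $m$-dimensional space with $n(X)=1$, and let $\Lambda$
and $\Gamma$ be the additive groups generated by $\ext B_X$ and by
$\ext B_{X^*}$. Then $\Lambda$ and $\Gamma$ are lattices, and
\[
\det\Lambda\cdot\det\Gamma\geq2^{m-1}.
\]
\end{lemma}

\begin{proof}
Choose linearly independent $f_1,\dots,f_m\in\ext B_{X^*}$. By
\eqref{eq-McG}, the linear isomorphism
$z\mapsto(\langle f_i,z\rangle)_{i\leq m}$ maps $\Lambda$ into $\Z^m$.
So $\Lambda$ is discrete, and it spans $\R^m$ because $\ext B_X$ does.
The same reasoning applies to $\Gamma$.

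Let $z_1,\dots,z_m$ and $w_1,\dots,w_m$ be $\Z$-bases of $\Lambda$ and
$\Gamma$. The matrix $M=(\langle w_i,z_j\rangle)$ has integer entries,
and $|\det M|=\det\Lambda\cdot\det\Gamma\neq0$. Write each $z_j$ as an
integer combination of points of $\ext B_X$, and let $p_j$ be the sum
of the coefficients. Define $q_i$ for $w_i$ in the same manner. All the
numbers $\langle f,a\rangle$ in \eqref{eq-McG} are odd, and therefore
\[
M_{ij}\equiv q_ip_j\pmod 2 .
\]
The rows with $q_i$ even have even entries. The remaining rows, if
there are any, are congruent to each other modulo~$2$, and we subtract
one of them from the others. The resulting matrix has the same
determinant and at least $m-1$ even rows. Hence $2^{m-1}$ divides
$\det M$.
\end{proof}

The second lemma replaces the inclusion of the cube in
$\alpha B_{X^*}$. Using the Voronoi cell to relate the short vectors of
a lattice to its determinant is a familiar device in the geometry of
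numbers. It is central, for example, to the reverse Minkowski theorem
of Regev and Stephens-Davidowitz \cite{RS}, which suggested its use
here.

\begin{lemma}\label{lemma-voronoi}
Let $\Lambda\subset\R^m$ be a lattice, and let $C=\conv S$, where
$S\subset\Lambda$ is a finite symmetric set that spans $\R^m$. Then
\[
\det\Lambda\leq2^{-m}\,\vol C^\circ
\left(\frac{\vol L(C)}{\kappa_m}\right)^2 .
\]
\end{lemma}

\begin{proof}
If we apply an invertible linear map $T$ to $\Lambda$ and $S$, then
$\det\Lambda$ and $\vol L(C)$ are multiplied by $|\det T|$, while
$\vol C^\circ$ is divided by $|\det T|$. Both sides of the inequality
are thus multiplied by the same factor, and we may assume that
$L(C)=D_m$. Then every $z\in S$ is a lattice vector with $|z|\leq1$.
By \eqref{eq-vor},
\[
\langle x,z\rangle\leq\tfrac12|z|^2\leq\tfrac12
\qquad(x\in V(\Lambda),\ z\in S).
\]
In other words, $V(\Lambda)\subset\frac12C^\circ$. Comparing volumes
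with the help of Remark~\ref{rem-facts}(c), we get
$\det\Lambda\leq2^{-m}\vol C^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-volume}]
Let $\Lambda$ and $\Gamma$ be as in Lemma~\ref{lemma-lattices}. We apply
Lemma~\ref{lemma-voronoi} to $\Lambda$ with $C=B_X$ and to $\Gamma$
with $C=B_{X^*}$, and multiply the two inequalities. By \eqref{eq-rho}
and the Blaschke--Santal\'o inequality,
\begin{equation}\label{eq-main}
2^{m-1}\leq\det\Lambda\cdot\det\Gamma
\leq4^{-m}\,\vol B_{X^*}\,\vol B_X\;\varrho(X)^{2m}
\leq4^{-m}\kappa_m^2\,\varrho(X)^{2m}.
\end{equation}
The estimate for $\kappa_m$ in Remark~\ref{rem-facts}(b) now yields
\[
\varrho(X)^{2m}\geq\frac{8^m}{2\kappa_m^2}
\geq\frac{\pi m}{2}\Bigl(\frac{4m}{\pi e}\Bigr)^m
\geq\Bigl(\frac{4m}{\pi e}\Bigr)^m . \qedhere
\]
\end{proof}

Together with \eqref{eq-rho-d} and John's theorem, this solves the
problem from \cite{KMP}.

\begin{corollary}\label{cor-main}
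Every $m$-dimensional real normed space $X$ with numerical index~$1$
satisfies
\[
\frac{2}{\sqrt{\pi e}}\,\sqrt m\leq d(X,\ell_2^m)\leq\sqrt m .
\]
\end{corollary}

We record two further consequences. The first gives the distance from
any $\ell_p^m$ to the class of spaces with numerical index~1, up to a
factor smaller than $3/2$.

\begin{corollary}
Let $1\leq p\leq\infty$ and $\theta=\min\{1/p,\,1-1/p\}$. Then
\[
\frac{2}{\sqrt{\pi e}}\,m^{\theta}\leq
\inf\{d(X,\ell_p^m):\dim X=m,\ n(X)=1\}\leq m^{\theta}.
\]
\end{corollary}

\begin{proof}
The identity map shows that $d(\ell_p^m,\ell_2^m)\leq m^{1/2-\theta}$,
so the lower bound follows from Corollary~\ref{cor-main} and the
multiplicative triangle inequality. For the upper bound take
$X=\ell_1^m$ if $p\leq2$ and $X=\ell_\infty^m$ if $p\geq2$.
\end{proof}

The second concerns the sign matrix in \eqref{eq-McG}. By Hadamard's
inequality its minors of order $m$ are at most $(\sqrt m)^m$ in
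modulus, and it turns out that this bound is always nearly attained.

\begin{corollary}
Let $X$ be an $m$-dimensional space with $n(X)=1$. Then there are
$a_1,\dots,a_m\in\ext B_X$ and $f_1,\dots,f_m\in\ext B_{X^*}$ such that
\[
\bigl|\det(\langle f_i,a_j\rangle)\bigr|\geq(\sqrt m/4)^m .
\]
\end{corollary}

\begin{proof}
Suppose first that $L(B_X)=D_m$. Draw $m$ extreme points independently
according to the weights in Remark~\ref{rem-facts}(a). By the
Cauchy--Binet formula, the expected square of their determinant is
$m!\det(\frac1m\Id)=m!/m^m\geq e^{-m}$. After a linear change of
variables, we conclude in general that some
$a_1,\dots,a_m\in\ext B_X$ satisfy
\[
|\det(a_1,\dots,a_m)|\geq e^{-m/2}\,\vol L(B_X)/\kappa_m .
\]
Choose $f_1,\dots,f_m$ likewise for $X^*$. The product of the two
determinants is at least $(\varrho(X)/e)^m$ in modulus. It remains to
use Theorem~\ref{thm-volume} and $2/(e\sqrt{\pi e})>1/4$.
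\end{proof}

\begin{remark}
Only the factor $2^{m-1}$ in \eqref{eq-main} depends on the numbers
$\langle f,a\rangle$ being $\pm1$. Suppose merely that $B_X$ is a
polytope and that all these numbers are integers, as is the case for
centrally symmetric reflexive lattice polytopes. Then
$\det\Lambda\cdot\det\Gamma\geq1$, and the same proof gives
$d(X,\ell_2^m)\geq\varrho(X)\geq\sqrt{2m/(\pi e)}$.
\end{remark}

\subsection{The distance need not be maximal}

Grundbacher and Kobos \cite{GK} observed that $d(X,\ell_2^m)=\sqrt m$
forces the inner and outer contact points of a distance ellipsoid to
satisfy a relation of the form \eqref{eq-McG}. In view of this and of
Theorem~\ref{thm-unc}, one could hope that $n(X)=1$ always implies
$d(X,\ell_2^m)=\sqrt m$. This fails, even asymptotically.

\begin{theorem}\label{thm-example}
For each integer $r\geq5$ there is a space $X_r$ of dimension $m=2r+1$
with $n(X_r)=1$ and
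\[
d(X_r,\ell_2^m)\leq\frac{4\sqrt r+1}{3}<\sqrt m .
\]
In particular, the constant $2/\sqrt{\pi e}$ in
Corollary~\ref{cor-main} cannot be replaced by a number larger than
$2\sqrt2/3$.
\end{theorem}

\begin{proof}
Join two vertices $u$ and $w$ by an edge and by $r$ internally disjoint
paths of length three. The resulting graph is bipartite and has $2r+2$
vertices. Let $X_r$ be the space of real functions $h$ on the vertices
with $h(u)=0$, normed by the largest modulus of an increment of $h$
along an edge. Up to sign, each extreme point of $B_{X_r^*}$ is the
increment along some edge.

Let $h\in\ext B_{X_r}$, and call an edge \emph{tight} if the increment
along it is $\pm1$. Every vertex is connected to $u$ by tight edges.
Otherwise, we could add a small constant of either sign to $h$ on the
set of vertices that are not, and stay in the ball. Hence $h$ is even
on the colour class of $u$ and odd on the other class. So all
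increments are odd integers, and all edges are tight. This is
\eqref{eq-McG}, and therefore $n(X_r)=1$.

For $h\in X_r$ put $x_0=h(w)$, and let $x_{i1},x_{i2},x_{i3}$ be the
increments along the $i$-th path from $u$ to $w$. The numbers
$y_{ij}=x_{ij}-x_0/3$ satisfy $y_{i1}+y_{i2}+y_{i3}=0$. With
$s=\frac23\sqrt r$, define a positive definite quadratic form by
\[
Q(h)=s\,x_0^2+\sum_{i=1}^r\sum_{j=1}^3y_{ij}^2 .
\]
At an extreme point we have $x_0^2=1$ and
$\sum_j y_{ij}^2=3-\frac13$ for each $i$. By convexity,
\[
Q(h)\leq\Bigl(\frac{8r}{3}+s\Bigr)\|h\|^2\qquad(h\in X_r).
\]
On the other hand, a triple with sum zero satisfies
$y_{ij}^2\leq\frac23\sum_l y_{il}^2$. The Cauchy--Schwarz inequality
then gives
\[
x_{ij}^2=\Bigl(y_{ij}+\frac{x_0}{3}\Bigr)^2
\leq\Bigl(\frac23+\frac1{9s}\Bigr)Q(h).
\]
The same bound holds for $x_0^2$, since $x_0^2\leq Q(h)/s$ and
$s\geq4/3$. Consequently,
\[
d(X_r,\ell_2^m)^2\leq
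\Bigl(\frac{8r}{3}+s\Bigr)\Bigl(\frac23+\frac1{9s}\Bigr)
=\frac{(4\sqrt r+1)^2}{9}
=m-\frac29(\sqrt r-2)^2 .
\]
The right-hand side is smaller than $m$, and its ratio to $m$ tends to
$8/9$ as $r\to\infty$.
\end{proof}

\begin{remark}
Corollary~\ref{cor-main} has no counterpart for numerical index close
to~1. This can be seen from the renormings with property $(\beta)$ used
by Finet, Mart\'{\i}n and Pay\'a \cite{FMP}. Given $0<\delta<1$, take a
maximal set $U$ of Euclidean unit vectors in $\R^m$ with
$|\langle u,u'\rangle|\leq\delta$ for $u\neq u'$, and let $X$ have the
norm $\|x\|=\max_{u\in U}|\langle u,x\rangle|$. By maximality
$\delta|x|\leq\|x\|\leq|x|$, so $d(X,\ell_2^m)\leq1/\delta$.

If $\|T\|=1$, choose $x\in B_X$ and $u\in U$ with
$|\langle u,Tx\rangle|=1$, and put $\lambda=(1-\delta)/(1+\delta)$. The
vectors $y_\pm=\lambda x+(\pm1-\lambda\langle u,x\rangle)u$ lie in
$B_X$ and satisfy $\langle u,y_\pm\rangle=\pm1$. The segment between
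them contains $\lambda x$, whence $v(T)\geq\lambda$. Thus
$n(X)\geq(1-\delta)/(1+\delta)$ in every dimension.
\end{remark}

\section{Isometric copies of $\ell_1^k$}\label{sec4}

Let $k(X)$ denote the largest $k$ such that $X$ contains an isometric
copy of $\ell_1^k$. This number can be small for a space with numerical
index~1, since $k(\ell_\infty^m)\leq1+\log_2m$. We shall deduce from
Theorem~\ref{thm-volume} that it cannot be small for $X$ and $X^*$ at
the same time.

\subsection{Either $\boldsymbol X$ or $\boldsymbol{X^*}$ contains
$\boldsymbol{\ell_1^k}$ with $\boldsymbol k$ of order
$\boldsymbol{\sqrt m}$}

\begin{theorem}\label{thm-product}
There is an absolute constant $c>0$ such that every $m$-dimensional
space $X$ with $n(X)=1$ satisfies
\[
k(X)\,k(X^*)\geq c\,m .
\]
\end{theorem}

The link with volumes is supplied by the next lemma, in which $C_0$ is
the constant from Remark~\ref{rem-facts}(d).

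\begin{lemma}\label{lemma-vc}
If $X$ is $m$-dimensional and $n(X)=1$, then
\[
\left(\frac{\vol L(B_X)}{\vol B_X}\right)^{1/m}\leq C_0\sqrt{3k(X)} .
\]
\end{lemma}

\begin{proof}
We may assume that $L(B_X)=D_m$. Take $a_1,\dots,a_N$ and
$\lambda_1,\dots,\lambda_N$ from Remark~\ref{rem-facts}(a). By
\eqref{eq-McG}, the set
\[
\mathcal F=\{(\langle f,a_i\rangle)_{i\leq N}: f\in\ext B_{X^*}\}
\]
consists of sign vectors. If it shatters $I$, then
$\|\sum_{i\in I}t_ia_i\|=\sum_{i\in I}|t_i|$ for all real $t_i$, so $I$
has at most $k(X)$ elements. The random vector
$G=\sum_i\sqrt{m\lambda_i}\,\gamma_ia_i$ has covariance $\Id$, that is,
it is a standard Gaussian vector in $\R^m$. By
Remark~\ref{rem-facts}(d),
\[
\E\|G\|=\sqrt m\;\E\max_{\sigma\in\mathcal F}
\sum_{i=1}^N\sqrt{\lambda_i}\,\gamma_i\sigma_i
\leq C_0\sqrt{m\,k(X)} .
\]
Let $\mu$ be the uniform probability on the Euclidean unit sphere. Then
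$\E\|G\|=\E|G|\int\|z\|\,d\mu(z)$, and H\"older's inequality gives
\[
\E|G|\geq\frac{(\E|G|^2)^{3/2}}{(\E|G|^4)^{1/2}}
=\frac{m^{3/2}}{(m^2+2m)^{1/2}}\geq\sqrt{m/3}.
\]
Finally, integration in polar coordinates and Jensen's inequality yield
\[
\left(\frac{\kappa_m}{\vol B_X}\right)^{1/m}
=\left(\int\|z\|^{-m}\,d\mu(z)\right)^{-1/m}
\leq\int\|z\|\,d\mu(z)\leq C_0\sqrt{3k(X)} . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-product}]
The lemma applies to both $X$ and $X^*$. Using
Theorem~\ref{thm-volume}, \eqref{eq-rho} and the Blaschke--Santal\'o
inequality, we find
\[
\frac{2\sqrt m}{\sqrt{\pi e}}\leq\varrho(X)\leq
\left(\frac{\vol L(B_X)}{\vol B_X}\cdot
\frac{\vol L(B_{X^*})}{\vol B_{X^*}}\right)^{1/m}
\leq3C_0^2\sqrt{k(X)\,k(X^*)} .
\]
So we can take $c=4/(9\pi e\,C_0^4)$.
\end{proof}

A copy of $\ell_1^k$ in $X^*$ corresponds to a quotient of $X$
isometric to $\ell_\infty^k$. We thus arrive at the alternative
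announced in the introduction.

\begin{corollary}\label{cor-dich}
Let $X$ be an $m$-dimensional real normed space with numerical
index~$1$. Then, for some $k\geq\sqrt{cm}$, the space $X$ has a subspace
isometric to $\ell_1^k$ or a quotient isometric to $\ell_\infty^k$.
\end{corollary}

\subsection{The order $\boldsymbol{\sqrt m}$ cannot be improved}

A section of a polytope has no more facets than the polytope itself,
and the ball of $\ell_1^k$ has $2^k$ facets. Hence, whenever $B_X$ is a
polytope,
\begin{equation}\label{eq-facets}
k(X)\leq\log_2\#\ext B_{X^*}\qquad\text{and}\qquad
k(X^*)\leq\log_2\#\ext B_X .
\end{equation}
Figiel, Lindenstrauss and Milman \cite{FLM} proved that the product of
the two right-hand sides is at least a constant multiple of $m$.
Theorem~\ref{thm-product} strengthens their inequality for spaces with
numerical index~1. (Combining their inequality with the Sauer--Shelah
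lemma would give the theorem only up to a factor $\log^2m$.) The
alternating sums that show the sharpness of their inequality, see
\cite{FLM,Milo}, serve the same purpose here.

\begin{theorem}
For every $j\geq0$ there is a space $Z_j$ of dimension $m=4^j$ with
$n(Z_j)=1$, $k(Z_j)<2\sqrt m$ and $k(Z_j^*)<3\sqrt m$.
\end{theorem}

\begin{proof}
Put $Z_0=\R$ and
$Z_{j+1}=(Z_j\oplus_1Z_j)\oplus_\infty(Z_j\oplus_1Z_j)$. The extreme
points of the ball of an $\ell_1$-sum are those of the two summands.
For an $\ell_\infty$-sum they are the pairs of extreme points of the
summands. The two operations are dual to each other, so both preserve
\eqref{eq-McG}, and $n(Z_j)=1$.

Let $\alpha_j$ and $\beta_j$ be the binary logarithms of the numbers of
extreme points of $B_{Z_j}$ and $B_{Z_j^*}$. Then $\alpha_0=\beta_0=1$,
$\alpha_{j+1}=2\alpha_j+2$ and $\beta_{j+1}=2\beta_j+1$. Therefore
$\alpha_j=3\cdot2^j-2$ and $\beta_j=2^{j+1}-1$, and \eqref{eq-facets}
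finishes the proof.
\end{proof}

\begin{remark}
We have not found the best constant in Corollary~\ref{cor-main}; it
lies between $2/\sqrt{\pi e}$ and $2\sqrt2/3$. The survey \cite{KMP}
also asks for the Banach--Mazur diameter of the class of
$m$-dimensional real spaces with numerical index~1, and for the largest
distance from an $m$-dimensional space to this class.
Corollary~\ref{cor-main} shows that the latter is at least
$2\sqrt{m/(\pi e)}$, but we do not know the order of either quantity.
\end{remark}

\end{document}
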